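# Stable singularities of the inviscid slender-jet equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inviscid slender-jet model of a liquid thread, with the full mean curvature. Simulations and a formal similarity solution due to Eggers indicate that the slope of the thread blows up while its radius is still finite. We prove that this singularity occurs and is stable. The smooth periodic data that lead to it form a set which is open in a Sobolev norm and dense in $W^{1,1}$, and the similarity solution is the first term of a complete asymptotic expansion. We also construct a second singularity, with exponents $1/4$ and $5/4$ instead of $1/2$ and $3/2$. These are the only two ways in which a smooth surface can turn vertical at a nonzero rate.

## 1. Introduction

A thread of nearly inviscid liquid becomes very steep where its neck joins a drop. This steepening is reproduced by the one-dimensional slender-jet equations with the full mean curvature [1,2]. In the simulations of Brenner et al. [3], the maximum slope kept growing as the viscosity was lowered. Eggers [4] traced this to a singularity of the inviscid equations. He found a similarity solution in which, at a time $t'$ before the singularity, the radius varies by $t'^{1/2}$ over a distance $t'^{3/2}$. He observed it numerically for all the initial conditions he tried.

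That solution comes from a dominant balance, with its form assumed in advance. To our knowledge it has not been proved that any solution behaves in this way, or that the behavior survives a perturbation. The related mathematical work does not settle the question. Fontelos and Velázquez [5] studied singularities of the leading-order model, in which the pressure is the inverse radius. The existence theory of [6,7] is local in time and concerns capillary energies quadratic in the gradient. The blow-up results of Oh and Pasqualotto [8] require dispersion that is negligible near the singularity, whereas here capillarity enters the leading balance.

In the present paper we prove that Eggers' singularity forms from an open set of smooth data, and that this set comes arbitrarily close, in $W^{1,1}$, to any given state. We also show that it is not the only singularity. There is exactly one other of the same geometric kind. This contrasts with Burgers' equation and gas dynamics, which have an infinite hierarchy [9,10].

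The starting point is that the surface remains a smooth curve, and only its tangent becomes vertical. Such a picture of wave breaking is familiar [11], and removing a singularity by a change of variables is the idea of Alinhac's geometric blow-up [12]. Here it leads to a beam equation whose mass coefficient vanishes at one point. We let the highest energies grow and recover bounds on the lower ones, an idea taken from Christodoulou's work on shocks [13]. We also borrow the use of analytic solutions with a vertical tangent from [14], and backward integration from the singular time from [15].

Section 2 introduces the model and states the results. The similarity solutions are derived in Section 3, and the basic estimates in Section 4. Sections 5 and 6 prove existence and stability.

## 2. Model and results

In units based on surface tension and density, the radius $h(z,t)>0$ and the velocity $v(z,t)$ obey

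$$
h_t=-vh_z-\tfrac12hv_z,\qquad v_t=-vv_z-p_z+3\nu\frac{(h^2v_z)_z}{h^2},
$$

$$
p=\frac1{h(1+h_z^2)^{1/2}}-\frac{h_{zz}}{(1+h_z^2)^{3/2}}. \tag{1}
$$

Both fields are periodic in $z$, with any fixed period. Smooth means $C^\infty$, and $\nu=0$ unless stated otherwise.

We say that a smooth solution on $[0,t_c)$ ends in a *fold* at $z_c$ if two conditions hold.

1. Except at the single point $z_c$ of the period, $h>0$ and $v$ extend smoothly to $t=t_c$.
2. Near $z_c$ the profile is monotonic, and the functions $z=Z(h,t)$, $v=U(h,t)$ extend smoothly to $t=t_c$ near a radius $H>0$. At $(H,t_c)$ one has $Z=z_c$, $Z_h=0$ and $Z_{ht}\ne0$.

By the symmetry $(z,v)\to(-z,-v)$ we may take the profile to be increasing. We put $z'=z-z_c$, $t'=t_c-t$, and

$$
V=U,\qquad V_s=Z_t,\qquad \kappa=-Z_{ht}>0\qquad\text{at }(H,t_c).
$$

Thus $V$ is the speed of the fluid and $V_s$ is the speed of the singularity.

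**Theorem 1 (form).** *At a fold, $p$ stays bounded and $\kappa t'\max|h_z|\to1$. There are two cases.*

*(a) Cubic fold, $V_s\neq V$. With $a=2(V_s-V)^2/H$,*

$$
h=H+t'^{1/2}f(\eta)+O(t'),\qquad v=V+\frac{2(V_s-V)}{H}\,t'^{1/2}f(\eta)+O(t'),
$$

$$
\eta=\frac{z'+V_st'}{t'^{3/2}},\qquad \kappa f+\frac a6f^3=\eta. \tag{2}
$$

*(b) Quintic fold, $V_s=V$. Then*

$$
h=H+t'^{1/4}f(\eta)+O(t'^{1/2}),\qquad v=V-\frac\kappa H\,t'^{1/2}f(\eta)^2+O(t'^{3/4}),
$$

$$
\eta=\frac{z'+Vt'}{t'^{5/4}},\qquad \kappa f+\frac{\kappa^2}{30H}f^5=\eta. \tag{3}
$$

*These are the first terms of complete expansions in powers of $t'^{1/2}$ and $t'^{1/4}$, respectively. The expansions are uniform for bounded $\eta$ and may be differentiated in $\eta$.*

**Theorem 2 (existence).** *Let $(\bar h,\bar v)$ be any smooth periodic state with $\bar h>0$. Choose $z_c$, $V_s$, $\kappa>0$ and $\epsilon>0$. There is a smooth solution which stays within $\epsilon$ of $(\bar h,\bar v)$ in $W^{1,1}$ and ends, at a time $t_c<\epsilon$, in a fold at $z_c$ with constants $H=\bar h(z_c)$, $V=\bar v(z_c)$, $V_s$ and $\kappa$. If $V_s=V$, its initial data can be chosen to be a $C^\infty$ limit of data that lead to cubic folds.*

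**Theorem 3 (stability).** *Among smooth data, those that lead to a cubic fold form an open set in the $H^{60}$ norm. On this set $t_c,z_c,H,V,V_s,\kappa$ are continuous. For each $T<t_c$, the viscous solutions with the same data converge smoothly to the inviscid one on $[0,T]$ as $\nu\to0$.*

The last statement is the sense in which the inviscid limit is taken in [4]. We have not tried to lower the index 60.

## 3. Inviscid similarity solutions

With $h$ as the independent variable, $h_z=1/Z_h$ and $h_t=-Z_t/Z_h$. Equations (1) become

$$
Z_t=U+\tfrac12hU_h,\qquad P_h=\tfrac12hU_h^2-Z_hU_t, \tag{4}
$$

where the pressure is

$$
P=\frac{Z_h}{h(1+Z_h^2)^{1/2}}+\frac{Z_{hh}}{(1+Z_h^2)^{3/2}}.
$$

Nothing here is singular at $Z_h=0$. In particular, the pressure stays bounded at a fold.

Put $\zeta=h-H$ and $g=Z_h(\cdot,t_c)$. Since $g\ge0$, we have $g=g_h=0$ at $H$. The second equation of (4) can be read as a linear equation

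$$
g_{hh}+c_1g_h+c_0g=\tfrac12h(1+g^2)^{3/2}U_h^2,
$$

with smooth coefficients that depend on the solution. Its Green's function for the initial value problem is $(h-s)(1+O(h-s))$. Therefore

$$
Z_h(h,t_c)=\frac H2\,(1+O(\zeta))\int_H^h(h-s)\,U_h(s,t_c)^2\,ds. \tag{5}
$$

The first equation of (4) and its derivative give, at $(H,t_c)$,

$$
U_h=\frac{2(V_s-V)}H,\qquad 3U_h+HU_{hh}=-2\kappa. \tag{6}
$$

So $U_h$ and $U_{hh}$ cannot both vanish, and this is why there are only two cases. If $V_s\ne V$, then (5) gives $g=a\zeta^2/2+O(\zeta^3)$. If $V_s=V$, then $U_{hh}=-2\kappa/H$ and $g=\kappa^2\zeta^4/(6H)+O(\zeta^5)$.

Now set $\zeta=\sigma f$ and $t'=\sigma^j$, with $j=2$ in the first case and $j=4$ in the second. By Taylor's theorem,

$$
Z-z_c+V_st'=\sigma^{j+1}\Phi(f,\sigma),
$$

where $\Phi$ is smooth up to $\sigma=0$, and $\Phi(f,0)$ is the polynomial in (2) or (3). Since $\Phi_f(f,0)\ge\kappa$, the equation $\Phi=\eta$ defines $f$ as a smooth function of $(\eta,\sigma)$. Expanding this function and $U$ in $\sigma$ gives (2), (3) and all higher terms. Finally,

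$$
Z_h=g+t'\big(\kappa+O(|\zeta|+t')\big),
$$

so $\min Z_h\sim\kappa t'$. This proves Theorem 1.

The profile (2) is the one found in [4]. Indeed, with $u=(a/2\kappa)^{1/2}f$, the normalized slope is $F=\kappa f'=1/(1+u^2)$. Hence $|\eta|$ is proportional to $(1+2F)(1-F)^{1/2}F^{-3/2}$, which is Eggers' formula.

Both folds exist locally. Solved for $U_h$ and $Z_{hhh}$, the system (4) is in Cauchy–Kovalevskaya form with respect to $h$. Take $t_c=0$ and prescribe

$$
Z=z_c+V_st,\qquad Z_h=-\kappa t,\qquad Z_{hh}=0,\qquad U=V\qquad\text{on }h=H. \tag{7}
$$

This gives an analytic solution near $(H,0)$, which satisfies (5) and (6). Hence, near that point, $Z_h>0$ for $t\le0$ except at $(H,0)$ itself. It remains to embed this local solution in a periodic one, and to control perturbations.

## 4. Sheared coordinates and energy estimates

### The beam equation

Let $A=h^2$, and choose $\lambda\ge0$ such that $1+\lambda A_z>0$. We use the coordinate

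$$
y=z+\lambda A,\qquad \mu=\frac{\partial z}{\partial y}=\frac1{1+\lambda A_z}=1-\lambda A_y .
$$

For $\lambda>0$, an infinite positive slope corresponds to $\mu=0$. With time derivatives taken at fixed $y$, the inviscid equations read

$$
A_t+(Av)_y=0,\qquad \mu(v_t+vv_y)-\lambda Av_y^2+p_y=0 .
$$

Introduce a label $x$ by $y=Y(x,t)$, $Y_t=v$ and $AY_x=1$. It ranges over a circle of length $M=\int A\,dz$, on which $Y_x$ and $Y_t$ are periodic.

The surface energy $\int2h(1+h_z^2)^{1/2}dz$ equals $\int G(Y_x,Y_{xx})\,dx$, where

$$
G(r,q)=\Big(4r\mu^2+\frac{q^2}{r^4}\Big)^{1/2},\qquad \mu=1+\frac{\lambda q}{r^3},\qquad K:=G_{qq}=\frac4{r^3G^3}>0 .
$$

The function $G$ is smooth for all $r>0$ and all $q$, including where $\mu=0$. The variation of the energy is $\int p\,\delta A\,dy$, and $\delta A=-(A\,\delta Y)_y$. Hence $p_y=(G_q)_{xx}-(G_r)_x$, and

$$
\mu Y_{tt}-\lambda\frac{Y_{tx}^2}{Y_x^3}+(G_q)_{xx}-(G_r)_x=0. \tag{8}
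$$

Near a fold, $y=Z+\lambda h^2$ and $\mu=Z_h/(Z_h+2\lambda h)$. Moreover $A_z$ is bounded below, so any small $\lambda>0$ is admissible up to $t_c$. A fold is therefore the same as a solution $Y$ which is smooth up to $t_c$, with $Y_x>0$, such that $\mu(\cdot,t_c)$ has a single zero and $\mu_t<0$ there. The fold is cubic exactly when $\mu_{xx}>0$ at that zero.

Below, $\|\cdot\|$ is the $L^2$ norm in $x$.

### Regular solutions

We need the following local result. Its proof is the weighted energy method used for Korteweg models in [6].

**Lemma 4.** *For $0\le\nu\le1$, smooth data with $h>0$ have a unique smooth solution. It continues as long as $\|h\|_{C^3}$, $\|v\|_{C^2}$ and $\max(1/h)$ stay bounded.*

*Suppose an inviscid solution is smooth on $[0,T]$, and let $s\ge6$. If smooth data tend to its data in $H^s$ and $\nu\to0$, then the solutions exist on $[0,T]$ and converge uniformly in $C^{s-3}$.*

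*Proof.* Take $\lambda=0$, so that $\mu=1$. Viscosity adds $3\nu(Y_{tx}/Y_x^2)_x$ to the right of (8). For $w=\partial_x^sY$ with $s\ge3$,

$$
w_{tt}+Kw_{xxxx}+(s+2)K_xw_{xxx}=3\nu\,\partial_x^{s+1}(Y_{tx}/Y_x^2)+\rho_s .
$$

The two terms $G_{qr}w_{xxx}$ have cancelled, and the Gagliardo–Nirenberg inequalities give $\|\rho_s\|\le C\|Y_x\|_{H^{s+1}}$. Here $C$ depends only on $s$, $\|Y_x\|_{C^3}$, $\|Y_t\|_{C^2}$ and $\min Y_x$.

Multiplication by $K^{s/2}$ turns the second and third terms on the left into

$$
(K^{1+s/2}w_{xx})_{xx}-(K^{1+s/2})_{xx}\,w_{xx}.
$$

We therefore test against $K^{s/2}w_t$ and put

$$
e_s=\int \Big[K^{s/2}(w_t^2+Kw_{xx}^2)+Y_t^2+Y_x^2\Big]dx .
$$

The viscous term contributes at most $-c\nu\|w_{tx}\|^2+C\nu\|w_{tx}\|e_s^{1/2}+Ce_s$. Thus $\dot e_s\le Ce_s$, uniformly in $\nu$.

For existence, add $\varepsilon Y_{txxxx}$ to the left of (8). Then $Y_t$ solves a fourth-order heat equation with a source in $H^{s-2}$. For short times this is solved by contraction, with $Y_t\in C_tH^s\cap L^2_tH^{s+2}$. After integration by parts and interpolation, the new term adds at most $C\varepsilon\|w_t\|^2$ to $\dot e_s$. For short times $e_3$ controls the quantities on which $C$ depends, so the existence time is independent of $\varepsilon$ and $s$. Compactness gives a smooth solution, and $\dot e_s\le Ce_s$ gives the continuation criterion.

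To compare two solutions, first give them the same $M$ by the symmetry

$$
(z,h,t,v,\nu)\to(\sigma z,\sigma h,\sigma^{3/2}t,\sigma^{-1/2}v,\sigma^{1/2}\nu).
$$

Their difference $d$ has periodic derivatives and obeys

$$
d_{tt}+(\bar Kd_{xx})_{xx}+\big([(\bar G_{qr})_x-\bar G_{rr}]\,d_x\big)_x=\text{viscous terms},
$$

where a bar denotes the average along the segment between the two solutions. For equal viscosities, the right side is a dissipative term plus terms bounded by $|d_x|+|d_{xx}|$. If one solution is inviscid, the right side is $O(\nu)$.

Gronwall's inequality for $\int (d_t^2+\bar Kd_{xx}^2+d_x^2)\,dx$ now gives uniqueness, and convergence in this norm as long as the $C^3\times C^2$ bounds hold. Interpolation with the bound on $e_{s-1}$ gives convergence in $C^{s-3}$. This in turn preserves those bounds up to time $T$. ∎

### Estimates near the singularity

From now on $\nu=0$ and $\lambda>0$. Put $\delta(t)=\min_x\mu$. Since $\mu$ has mean one in $y$, we have $\delta\le1$. Define

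$$
N_k[W]=\sum_{i=0}^{k-1}\|\partial_t^iW_x\|_{H^3}+\sum_{i=1}^k\|\partial_t^iW\|_{H^2},\qquad N_k=N_k[Y],
$$

$$
E[w]=\int\big(\mu w_t^2+Kw_{xx}^2+w^2\big)\,dx,\qquad E_k=E[\partial_t^kY].
$$

Then $|\dot N_k[W]|\le CN_{k+1}[W]$. The vector $J=(Y_x,Y_{xx},Y_{xxx},Y_{tx},Y_{tt})$ satisfies $\|\partial_t^iJ\|_\infty\le CN_{i+2}$. In this subsection, constants depend on $k$, $\lambda$, and bounds for $M$, $1/M$, $N_4$ and $1/Y_x$, but not on $\delta$.

We divide (8) by $K$, which does not degenerate:

$$
Y_{xxxx}+mY_{tt}+\Psi=0,\qquad m=\mu/K, \tag{9}
$$

$$
K\Psi=K_qY_{xxx}^2+2K_rY_{xx}Y_{xxx}+G_{qrr}Y_{xx}^2-G_{rr}Y_{xx}-\lambda Y_{tx}^2/Y_x^3 .
$$

Thus $Y_{xxxx}$ is a smooth function of $J$. This has two consequences.

- By Lemma 4, the solution continues while $N_4$, $1/Y_x$ and $1/\delta$ are bounded. The coordinate $y$ remains admissible because $1+\lambda A_z=1/\mu$.
- If $1/Y_x$ and every $N_k$ are bounded, then (9) bounds all $x$-derivatives by induction. In that case $Y$ is smooth up to the final time.

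Let $b=\lambda Y_{tx}/Y_x^3$, and note that $b_x=\mu_t$. Differentiating (9) $k\ge4$ times in $t$ gives $\mathcal L_k\partial_t^kY=R_k$, where

$$
\mathcal L_kw=w_{xxxx}+mw_{tt}+km_tw_t+\frac{2K_x}Kw_{xxx}-\frac{2b}Kw_{tx}. \tag{10}
$$

The remainder $R_k$ is a finite sum of terms

$$
c(J)\,\partial_t^{i_1}J_{\alpha_1}\cdots\partial_t^{i_l}J_{\alpha_l},\qquad i_1\ge\dots\ge i_l\ge1,\qquad i_1+\dots+i_l=k,
$$

with $c$ smooth. The factors $\partial_t^kY_{tt}$, $\partial_t^{k-1}Y_{tt}$, $\partial_t^kY_{xxx}$ and $\partial_t^kY_{tx}$ do not occur, since their terms are displayed in (10). Every other factor is bounded in $L^2$ by $N_k$. Placing the first factor in $L^2$ and the others in $L^\infty$, we get

$$
\|R_k\|\le C\sum N_{\min(k,\,i_1+2)}\prod_{j\ge2}N_{i_j+2},\qquad i_j\le k/2\ \text{ for }j\ge2. \tag{11}
$$

**Lemma 5.** *If $\mathcal L_kw=R$ and $E=E[w]$, then*

$$
\Big|\dot E+(2k+1)\int\mu_tw_t^2\,dx\Big|\le C\delta^{-1/2}E^{1/2}\big(E^{1/2}+\|R\|\big). \tag{12}
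$$

*If $k\ge5$ and $\mathcal L_{k-1}\partial_t^{k-1}W=R$, then*

$$
N_k[W]\le C\big(E[\partial_t^kW]^{1/2}+N_{k-1}[W]+\|R\|\big). \tag{13}
$$

*Proof.* Multiplied by $K$, the first equation reads

$$
\mu w_{tt}+(Kw_{xx})_{xx}+k\mu_tw_t-2bw_{tx}=k\mu\frac{K_t}Kw_t+K_{xx}w_{xx}+KR .
$$

Both $K_t$ and $K_{xx}$ are bounded, the latter by (9). Multiply by $2w_t$ and integrate. The first, third and fourth terms contribute $-1$, $2k$ and $2$ times $\int\mu_tw_t^2$, where the fourth uses $b_x=\mu_t$. The remaining terms are estimated with $\|w_t\|\le\delta^{-1/2}E^{1/2}$. This gives (12).

For (13), put $w=\partial_t^{k-1}W$ and solve the equation for $w_{xxxx}$. The terms in $w_{tt}$, $w_t$ and $w_{tx}$ are bounded by $E[\partial_t^kW]^{1/2}$, as is $\|\partial_t^kW\|_{H^2}$. The term in $w_{xxx}$ is absorbed using $\|w_{xxx}\|^2\le\|w_{xx}\|\,\|w_{xxxx}\|$. ∎

## 5. Existence of singular solutions

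To prove Theorem 2, we put the singularity at $t=0$ and write $\tau=-t$. The symbol $O(\tau^\infty)$ denotes a quantity bounded by $C_j\tau^j$ for every $j$.

**The final state.** At $t=0$, the local solution (7) defines continuous functions $h_{\rm loc}(z)$ and $v_{\rm loc}(z)$. They are smooth for $z\neq z_c$ and agree with $\bar h,\bar v$ at $z_c$. Let $\chi$ be a cutoff, equal to one near $z_c$ and supported in $|z'|<\rho$, with $|\chi_z|\le C/\rho$. Set

$$
(h_*,v_*)=\chi\,(h_{\rm loc},v_{\rm loc})+(1-\chi)(\bar h,\bar v).
$$

The function $h_{\rm loc}$ is monotonic, and $v_{\rm loc}=U(h_{\rm loc},0)$. Their variation on $|z'|<\rho$ therefore tends to zero with $\rho$. Fix $\rho$ so small that $h_*>0$ and $(h_*,v_*)$ is within $\epsilon/2$ of $(\bar h,\bar v)$ in $W^{1,1}$.

Since $(h_*^2)_z$ is bounded below, we can fix an admissible $\lambda>0$. The final state then gives smooth functions $Y(x,0)$ and $Y_t(x,0)$, with $\mu$ vanishing at a single point, say $x=0$.

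**An approximate solution.** For $x\ne0$, equation (8) determines all the derivatives $\partial_t^kY(x,0)$ recursively. Near $x=0$ they coincide with those of the analytic solution, so they are smooth on the whole circle. By Borel's lemma they are the Taylor coefficients of a smooth function $\hat Y(x,t)$.

This function satisfies (9) up to an error that is $O(\tau^\infty)$ together with all its derivatives. At $t=0$ we have $\hat\mu_t<0$ near $x=0$ and $\hat\mu>0$ for $x\neq0$. Hence $\hat\mu\ge c\tau$ for $0\le\tau\le\tau_0$, if $\tau_0$ is small.

**The correction.** The inviscid equations are reversible. Let $Y$ be the exact solution that has the same data as $\hat Y$ at $\tau=\varepsilon$, and follow it toward larger $\tau$. Put $D=Y-\hat Y$. At $\tau=\varepsilon$, all derivatives of $D$ are $O(\varepsilon^\infty)$, because computing them from (8) involves only finitely many divisions by $\hat\mu\ge c\varepsilon$.

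Assume for the moment that $N_4[D]\le\tau^2$. For small $\tau_0$, this gives $\delta\ge c\tau/2$ and bounds on $N_4$ and $1/Y_x$. Subtracting the differentiated equations for $Y$ and $\hat Y$, we find

$$
\mathcal L_k\partial_t^kD=\tilde R_k:=R_k-\hat R_k+(\hat{\mathcal L}_k-\mathcal L_k)\partial_t^k\hat Y+O(\tau^\infty).
$$

In each product of $R_k-\hat R_k$, replace the highest factor first. That factor then appears either as a difference or as a derivative of $\hat Y$. The other factors have $i_j+2\le\max(4,k-1)$. The coefficients of $\hat{\mathcal L}_k-\mathcal L_k$ are bounded in $L^2$ by $CN_2[D]$. Consequently

$$
\|\tilde R_k\|\le CN_k[D]+O(\tau^\infty),
$$

with $C$ depending on a bound for $N_{\max(4,k-1)}$.

Let $k\ge5$, suppose $N_{k-1}$ is bounded, and put $\Theta_k=E[\partial_t^kD]+N_{k-1}[D]^2$. By (13),

$$
N_k[D]\le C\Theta_k^{1/2}+O(\tau^\infty).
$$

Since $|\mu_t|/\mu\le C/\tau$, inequality (12) gives

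$$
\frac{d\Theta_k}{d\tau}\le\frac C\tau\Theta_k+O(\tau^\infty).
$$

For every $j>C$, integration yields

$$
\Theta_k(\tau)\le C_j\Big[\Big(\frac\tau\varepsilon\Big)^C\varepsilon^{j}+\int_\varepsilon^\tau\Big(\frac\tau s\Big)^Cs^{j}\,ds\Big]\le C_j'\tau^j .
$$

Thus

$$
N_k[D]=O(\tau^\infty)\qquad\text{uniformly in }\varepsilon. \tag{14}
$$

For $k=5$ this improves the assumption $N_4[D]\le\tau^2$, once $\tau_0$ has been reduced independently of $\varepsilon$. So the solution exists for $\varepsilon\le\tau\le\tau_0$. By induction, (14) holds there for every $k$.

**The limit.** As $\varepsilon\to0$, a subsequence converges to a solution that is smooth for $0\le\tau\le\tau_0$ and has the same Taylor series at $t=0$ as $\hat Y$. It ends in a fold with the prescribed constants.

As $t\to0$, it tends to $(h_*,v_*)$ in $W^{1,1}$. Indeed, the convergence is smooth away from $z_c$, and the variation near $z_c$ is uniformly small by monotonicity. Starting at a small enough $\tau$ gives the first part of Theorem 2.

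The Cauchy–Kovalevskaya theorem and Borel's lemma both allow smooth dependence on a parameter. After stretching $x$ to a circle of fixed length, the construction is therefore uniform for $V_s$ in a compact interval. In particular, (5) holds on a fixed neighborhood, so the bounds $\hat\mu\ge c\tau$ and (14) are uniform. Letting $V_s\to V$ through values $V_s\ne V$, we can extract a smooth limit of solutions with cubic folds. This limit has the Taylor series of the quintic $\hat Y$, which completes the proof.

## 6. Stability

Forward in time, the term $\int\mu_tw_t^2$ in (12) has the wrong sign, and by itself would let $E_k$ grow like $\delta^{-(2k+1)}$. But $\mu$ is small only on a short interval, where $w_t$ can be controlled by the next higher energy. This is enough to keep the low energies bounded.

**Proposition 6.** *For every $\lambda>0$ and $B\ge1$ there is a $\delta_0>0$ with the following property. Suppose that at time $t_1$ a smooth solution satisfies*

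$$
1/B\le M\le B,\qquad N_{28}\le B,\qquad 0<\delta\le\delta_0,
$$

*and, for some interval $I$,*

$$
Y_x\ge\frac1B,\qquad \mu_{xx}\ge\frac1B\ \text{ and }\ \mu_t\le-\frac1B\ \text{ on }I,\qquad \mu\ge\frac1B\ \text{ outside }I. \tag{15}
$$

*Then it ends in a cubic fold, at a time $t_c\le t_1+2B\delta(t_1)$.*

*Proof.* For $n\ge5$ define

$$
\mathcal E_n=\sum_{k=n}^{5n+2}\delta^{5(k-n)/2}E_k .
$$

We work on a time interval on which (15) holds with $2B$ in place of $B$, and

$$
N_4\le2B,\qquad \mathcal E_5\le\mathcal E_5(t_1)+1. \tag{16}
$$

Note that $\mathcal E_5(t_1)$ is bounded in terms of $N_{28}$. In Steps 1–3, for $n=5$, all constants depend only on $\lambda$ and $B$.

*Step 1: the shape of $\mu$.* Let $\delta_0<1/(4B)$. The minimum of $\mu$ is attained at a unique point $x_*(t)\in I$, which depends smoothly on $t$. With $d=\operatorname{dist}(x,x_*)$,

$$
\mu\ge\delta+cd^2,\qquad \dot\delta=\mu_t(x_*,t)\le-\frac1{2B}. \tag{17}
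$$

The time interval therefore has length at most $2B\delta(t_1)$, and

$$
\int\delta^{-5/6}dt\le12B\delta_0^{1/6}. \tag{18}
$$

Since $\mu_{tx}$ is bounded,

$$
-\frac{\mu_t}\mu\le\frac{-\dot\delta+Cd}{\delta+cd^2}\le-\frac{\dot\delta}\delta+C\delta^{-1/2}. \tag{19}
$$

For any function $\phi$ and small $\ell$, Taylor's formula and scaling give

$$
\int_{d\le\ell}\phi^2\le C\int_{\ell\le d\le2\ell}\phi^2+C\ell^4\int_{d\le2\ell}\phi_{xx}^2 .
$$

By (17), it follows that $\|\phi\|^2\le C\ell^{-2}\int\mu\phi^2+C\ell^4\|\phi_{xx}\|^2$. Taking $\phi=\partial_t^{k+1}Y$ and $\ell=\delta^{5/12}$, we obtain

$$
\|\partial_t^{k+1}Y\|^2\le C\delta^{-5/6}\big(E_k+\delta^{5/2}E_{k+1}\big). \tag{20}
$$

*Step 2: the weighted energy.* For $k<5n+2$, use (12) and (20). The derivative of the weight has a favorable sign and can be dropped.

For $k=5n+2$, the exponent of the weight is $5(k-n)/2=2k+1$. Its derivative then absorbs the term $-\dot\delta/\delta$ that arises from (12) and (19).

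Adding the terms gives

$$
\dot{\mathcal E}_n\le C\delta^{-5/6}\mathcal E_n+C\delta^{-1/2}\mathcal E_n^{1/2}\max_{n\le k\le5n+2}\delta^{5(k-n)/4}\|R_k\| . \tag{21}
$$

*Step 3: closing the estimate.* Write $\omega_{n,k}=\delta^{-5(k-n)_+/4}$. We claim that, for $k\ge4$,

$$
N_j\le C\omega_{n,j}\ \text{ for all }j\le k\quad\Longrightarrow\quad\|R_k\|\le C'\omega_{n,k}. \tag{22}
$$

Consider a product in (11). All its indices are at most $k$, so the claim is clear if at most one of the numbers $i_j+2$ exceeds $n$. If $l'\ge2$ of them do, their excesses over $n$ add up to at most $k-l'(n-2)$. This is at most $k-n$, since $n\ge4$.

Take $n=5$. Starting from (16), induction on $k$ with (13) and (22) gives

$$
N_k+\|R_k\|\le C\omega_{5,k},\qquad 5\le k\le27 .
$$

Hence $\dot{\mathcal E}_5\le C\delta^{-5/6}$. By (18), $\mathcal E_5$ increases by at most $C\delta_0^{1/6}$.

Also $N_5\le C$. This bounds the time derivatives of $N_4$, $Y_x$, $\mu$, $\mu_t$ and $\mu_{xx}$, the last because $\mu_{xx}$ is a smooth function of $J$ by (9). These quantities therefore change by at most $C\delta_0$.

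For small $\delta_0$, all the assumptions have been strictly improved. They consequently hold as long as the solution exists, and the solution exists as long as $\delta>0$. By (17), $\delta$ reaches zero at some $t_c\le t_1+2B\delta(t_1)$.

*Step 4: smoothness up to $t_c$.* Constants may now depend on the solution and on $n$. Suppose that $N_j\le C\omega_{n,j}$ for $j\le5n+2$, as we have shown for $n=5$. We prove the same with $n+1$ in place of $n$.

Let $4\le k\le5n+7$. In (11), the factors with $j\ge2$ have index at most $k/2+2\le5n+2$, so they obey the known bounds. Only the first factor needs a new bound. We claim the linear estimate

$$
N_j\le\Lambda\,\omega_{n+1,j}\ \text{ for all }j\le k\quad\Longrightarrow\quad\|R_k\|\le C\Lambda\,\omega_{n+1,k}, \tag{23}
$$

with $C$ independent of $\Lambda$. This is clear if $i_j+2\le n$ for all $j\ge2$. Otherwise $l'\ge2$ of the numbers $i_j+2$ exceed $n$, the first among them. The total excess, measured from $n+1$ for the first factor and from $n$ for the others, is at most

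$$
k-l'(n-2)-1\le k-n-1 .
$$

This proves (23).

Since $N_n$ is bounded, induction on $k$ with (13) and (23) gives

$$
N_k+\|R_k\|\le C\big(1+\mathcal E_{n+1}^{1/2}\big)\,\omega_{n+1,k},\qquad n+1\le k\le5n+7 .
$$

Then (21) becomes $\dot{\mathcal E}_{n+1}\le C\delta^{-5/6}(1+\mathcal E_{n+1})$. By (18), $\mathcal E_{n+1}$ is bounded, which completes the induction.

Every $N_n$ is thus bounded, and $Y$ is smooth up to $t_c$. By (15) with $2B$, the function $\mu(\cdot,t_c)$ has a single zero, at which $\mu_{xx}>0$ and $\mu_t<0$. This is a cubic fold. ∎

**Proof of Theorem 3.** Take a solution that ends in a cubic fold, and an admissible $\lambda>0$. Since $Y$ is smooth up to $t_c$, there are $B$ and $I$ such that the hypotheses of Proposition 6 hold, with strict inequalities, at every $t_1$ sufficiently close to $t_c$. Fix such a $t_1$.

At this time $\mu>0$, and (8) expresses each time derivative through at most two space derivatives. The hypotheses therefore involve at most 57 space derivatives of $Y_x$ and $Y_t$. By Lemma 4 with $s=60$, they also hold for all smooth data sufficiently close in $H^{60}$. Proposition 6 then shows that these data lead to cubic folds.

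The constants of the fold are the values at $(x_*(t_c),t_c)$ of

$$
z_c=Y-\frac\lambda{Y_x},\quad H=Y_x^{-1/2},\quad V=Y_t,\quad V_s=Y_t+\lambda\frac{Y_{tx}}{Y_x^2},\quad \kappa=-2\lambda H\mu_t .
$$

By the bounds of Step 3, these functions have uniformly bounded first derivatives, and $\dot x_*=-\mu_{xt}/\mu_{xx}$ is uniformly bounded. So the constants differ by $O(\delta(t_1))$ from the values at $(x_*(t_1),t_1)$, and likewise $t_c-t_1=O(\delta(t_1))$. The values at time $t_1$ are continuous in the data, and $\delta(t_1)$ can be made arbitrarily small with $B$ fixed. This proves continuity. The statement on viscous solutions follows from Lemma 4. ∎

## 7. Discussion

The singularity of [4] is a stable feature of the inviscid slender-jet equations. Its profile and exponents are the same throughout an open set of data, while the constants $H,V,V_s,\kappa$ depend on the data. Since this set is dense in $W^{1,1}$, even a cylinder at rest that is too short for the Rayleigh instability can be made singular by a perturbation of arbitrarily small amplitude and energy. The quintic folds show that a conclusion of this kind cannot extend to all singular solutions. Those constructed here are unstable, since arbitrarily small perturbations turn them into cubic folds.

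Although the slope diverges, the curvature does not. At the fold $Z_h=Z_{hh}=0$, so the pressure there is exactly zero, in agreement with the small value seen numerically in [4]. At a cubic fold, $v_z=U_h/Z_h$ and $p_z=P_h/Z_h$ both grow like $1/t'$, as was also observed there. Equation (4) relates their amplitudes without any free parameter:

$$
\frac{\max|h_z|\,\max|p_z|}{(\max|v_z|)^2}\longrightarrow\frac H2 .
$$

Several questions remain open. The data we construct are smooth but already steep near one point, and we have not proved that the Rayleigh instability carries a gently perturbed cylinder into the open set of Theorem 3. We have classified only folds, which leaves aside vertical tangents with $\kappa=0$, blow-up of the curvature, and vanishing of the radius. Finally, our inviscid limit is taken at times before $t_c$, so it does not determine the slope at which a small viscosity arrests the steepening [3,4].

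## References

1. H. C. Lee, "Drop formation in a liquid jet," IBM J. Res. Develop. **18**, 364 (1974).
2. J. Eggers and T. F. Dupont, "Drop formation in a one-dimensional approximation of the Navier–Stokes equation," J. Fluid Mech. **262**, 205 (1994).
3. M. P. Brenner, J. Eggers, K. Joseph, S. R. Nagel, and X. D. Shi, "Breakdown of scaling in droplet fission at high Reynolds number," Phys. Fluids **9**, 1573 (1997).
4. J. Eggers, "Singularities in droplet pinching with vanishing viscosity," SIAM J. Appl. Math. **60**, 1997 (2000); arXiv:chao-dyn/9705005.
5. M. A. Fontelos and J. J. L. Velázquez, "On some breakup and singularity formation mechanisms for inviscid liquid jets," SIAM J. Appl. Math. **59**, 2274 (1999).
6. S. Benzoni-Gavage, R. Danchin, and S. Descombes, "Well-posedness of one-dimensional Korteweg models," Electron. J. Differential Equations **2006**, No. 59.
7. X. Liu and B. Yang, "Local well-posedness of the inviscid shallow water equations with surface tension," arXiv:2608.21704.
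8. S.-J. Oh and F. Pasqualotto, "Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation," arXiv:2107.07172.
9. J. Eggers and M. A. Fontelos, "The role of self-similarity in singularities of partial differential equations," Nonlinearity **22**, R1 (2009).
10. I. Neal, S. Shkoller, and V. Vicol, "Gradient catastrophes and an infinite hierarchy of Hölder cusp-singularities for 1D Euler," arXiv:2412.21040.
11. Y. Pomeau, M. Le Berre, P. Guyenne, and S. Grilli, "Wave-breaking and generic singularities of nonlinear hyperbolic equations," arXiv:0804.3177.
12. S. Alinhac, *Blowup for Nonlinear Hyperbolic Equations* (Birkhäuser, Boston, 1995).
13. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids* (EMS, Zürich, 2007).
14. A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, and M. López-Fernández, "Rayleigh–Taylor breakdown for the Muskat problem with applications to water waves," Ann. of Math. **175**, 909 (2012).
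15. F. Merle, "Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity," Comm. Math. Phys. **129**, 223 (1990).
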